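\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ri}{relint}
\DeclareMathOperator{\dom}{dom}

\title{Horofunction compactifications, duality and stable convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
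\maketitle

\begin{abstract}
We determine all finite dimensional normed spaces whose horofunction compactification is homeomorphic to the dual unit ball by a map that sends parts onto relative interiors of faces. They are the spaces in which every horofunction is a Busemann point, or equivalently, whose dual ball is a stable convex set. The homeomorphism is a Gaussian average of gradients. In every dimension at least three we construct a norm whose compactification is not contractible, and a norm whose compactification contains a Hilbert cube. So the general form of a question of Kapovich and Leeb has a negative answer, even if the parts are ignored. For every invariant Finsler metric on a symmetric space of nonpositive curvature, we show that the exponential map extends to a homeomorphism of horofunction compactifications that preserves parts and Busemann points. This settles the duality problem for these spaces as well.
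\end{abstract}

{\small {\bf Subject Classification:} Primary 53C60; Secondary 46B20, 52A20, 53C35}
{\footnotesize\tableofcontents}

\section{Introduction}
Adding the horofunctions to a Hadamard manifold turns it into a closed Euclidean ball \cite{EO}. For a Finsler distance the horofunction boundary has more structure. It is divided into \emph{parts}, two horofunctions being in the same part if their difference is bounded, and in many examples the parts fit together like the faces of the dual unit ball. The purpose of this paper is to find the exact extent of this phenomenon for normed spaces and for symmetric spaces.

Let $M$ be a manifold with a Finsler distance and basepoint $b$. Let $\ol M$ be its horofunction compactification, and let $B^*$ be the closed dual unit ball of the norm on $T_bM$. We call a homeomorphism $\ol M\to B^*$ a \emph{duality homeomorphism} if it maps each part onto the relative interior of a boundary face of $B^*$. Lemmens and Power \cite[Problems 1.1, 4.1 and 6.1]{LP} raised the following questions, which we formulate with the partition of the boundary used in \cite{CCL}.

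\begin{problem}\label{problem}
\begin{enumerate}[(a)]
\item For which $M$, and in particular for which finite dimensional normed spaces, is there a duality homeomorphism?
\item When is there a homeomorphism between $\ol M$ and the compactification of the normed space $T_bM$ that maps parts onto parts?
\end{enumerate}
\end{problem}

For normed spaces, (a) goes back to Kapovich and Leeb \cite[Question 6.18]{KL}. It is recorded as open in \cite{CCL,LP}, and \cite{LP} points out that no norm was known whose compactification fails to be a ball.

For finite dimensional normed spaces we solve (a) completely. A compact convex set in $\R^n$ is \emph{stable} if, for each $k$, the union of its faces of dimension at most $k$ is closed. We prove in Theorem \ref{thm:normed} that a duality homeomorphism exists if and only if $B^*$ is stable. In that case one is given by the same formula for every norm,
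\[
h\mapsto\int\nabla h\,\mathrm{d}\gamma,
\]
where $\gamma$ is the standard Gaussian measure.

Without stability, even the homotopy type of the compactification can be wrong. Theorem \ref{thm:counter} gives a strictly convex, semialgebraic norm on $\R^3$ whose compactification has nonzero second \v{C}ech cohomology, and another norm on $\R^3$ whose compactification is infinite dimensional. Three is the smallest dimension in which either can happen.

For symmetric spaces of nonpositive curvature with an arbitrary invariant Finsler metric we solve both (a) and (b), see Theorem \ref{thm:symmetric}. The homeomorphism in (b) always exists and extends the exponential map. A duality homeomorphism exists if and only if the dual ball of the norm on a maximal flat is stable.

The horofunction compactification is due to Gromov \cite{Gr1}, and its Busemann points were introduced by Rieffel \cite{Ri}. Walsh \cite{Wa1} found the Busemann points of every finite dimensional normed space. He also showed that they exhaust the boundary exactly when the set of faces of $B^*$ is closed under Hausdorff limits. This condition is equivalent to stability by a theorem of Reiter and Stavrakas \cite{RS}; see \cite{Pa} for other characterisations of stable sets. Duality homeomorphisms were constructed for polyhedral norms by Ji and Schilling \cite{JS}, using a moment map, and Schilling's thesis \cite{Sc} also studies smooth and planar norms. Lemmens and Power \cite{LP} treated Euclidean Jordan algebras with the spectral norm, symmetric Hilbert geometries, and certain product domains in $\mathbb{C}^n$. Both (a) and (b) were answered for symmetric cones with the Thompson and Hilbert distances in \cite{Le}, and for Hermitian symmetric spaces with the Carath\'eodory distance in \cite{CCL}. Polyhedral Finsler metrics on general symmetric spaces are studied in \cite{DRW,HSWW,KL}. They lead to generalised Satake compactifications, and moment maps identify Satake compactifications with convex bodies \cite{BG,Kor}.

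Some of our tools have a history of their own. Applied to a support function, the Gaussian average above is the classical Steiner point \cite{Schn}, and a Steiner point of convex functions was used by Sellke \cite{Se} for a different purpose. Parametrising the interior of a convex body by the gradient of a smooth convex function is a standard device, see \cite{Gr2}. The use of highest weight representations in Section 5 follows Satake \cite{Sa}.

\section{Metric geometry preliminaries}
We allow norms to be asymmetric, so a norm is a positively homogeneous convex function that is positive away from $0$. The Finsler distance $d(x,y)$ is the infimum of the lengths of paths from $y$ to $x$. Thus, in a normed space,
\[
d(x,y)=\|x-y\|\qquad\text{and}\qquad B^*=\{p\colon\langle p,x\rangle\le\|x\|\text{ for all }x\}.
\]
All our distances are bi-Lipschitz equivalent to a complete Riemannian distance.

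For $y\in M$ put $h_y(x)=d(x,y)-d(b,y)$. The \emph{horofunction compactification} $\ol M$ is the closure of $\{h_y\colon y\in M\}$ under pointwise convergence. Its elements are uniformly Lipschitz and vanish at $b$. Hence $\ol M$ is compact and metrisable, and convergence in it is locally uniform. We identify $y$ with the \emph{internal point} $h_y$. The other elements of $\ol M$ are the \emph{horofunctions}.

A sequence $(y_j)$ is an \emph{almost geodesic} if for each $\epsilon>0$ we have
\[
d(b,y_i)+d(y_i,y_j)-d(b,y_j)<\epsilon
\]
whenever $j\ge i$ and $i$ is large enough. A horofunction that is the limit of an almost geodesic is a \emph{Busemann point}. We write $\cS(M)$ for the set of all limits of almost geodesics. It consists of the internal points and the Busemann points.

For real functions on the same set we write $h\sim h'$ if $h-h'$ is bounded. The \emph{parts} are the equivalence classes of horofunctions. Two Busemann points are equivalent exactly when their detour distance is finite \cite[Proposition 4.5]{Wa3}. So if all horofunctions are Busemann points, these are the parts considered in \cite{LP}. Note that a duality homeomorphism maps $M$ into the interior of $B^*$, by invariance of domain.

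\section{Finite dimensional normed spaces}
Let $(V,\|\cdot\|)$ be a normed space of dimension $n$ with basepoint $0$. We fix an inner product, with Euclidean norm $|\cdot|$, and use it to identify $V^*$ with $V$.

\subsection{Preliminaries}
A \emph{face} of $B^*$ is a nonempty convex subset that contains every segment of $B^*$ whose relative interior it meets. Faces need not be exposed, and their relative interiors partition $B^*$. Let $B^*_k$ be the union of the faces of dimension at most $k$. So $B^*$ is stable if every $B^*_k$ is closed.

For a nonempty compact convex set $F$ and $y\in V$ put
\[
\sigma_F(x)=\max_{p\in F}\langle p,x\rangle,\qquad L_F=\mathrm{span}(F-F),\qquad h_{F,y}(x)=\sigma_F(x-y)-\sigma_F(-y).
\]
Then $h_y=h_{B^*,y}$. Walsh's theorem \cite[Theorem 1.1]{Wa1} says that the Busemann points are the functions $h_{F,y}$ with $F$ a proper face of $B^*$. Thus
\begin{equation}\label{eq:walsh}
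\cS(V)=\{h_{F,y}\colon F\text{ a face of }B^*,\ y\in V\}.
\end{equation}

Each $h\in\ol V$ is convex. Let $h^*$ be its Legendre--Fenchel transform, let $D(h)\subseteq B^*$ be the closure of $\dom h^*$, and define the \emph{rank} of $h$ by $\rk h=\dim D(h)$. For example, $D(h_{F,y})=F$. The function $h_y^*$ equals $\langle\cdot,y\rangle+\|{-y}\|$ on $B^*$ and is infinite elsewhere. We use the following standard facts, see \cite[Sections 8, 13 and 23]{Ro} and \cite[Theorems 7.17 and 11.34]{RW}.
\begin{enumerate}[(F1)]
\item The \emph{recession function} $h^\infty(x)=\lim_{t\to\infty}h(tx)/t$ equals $\sigma_{D(h)}$, and $h(y+x)-h(y)\le h^\infty(x)$ for all $x,y$. In particular, $h\sim h'$ implies $D(h)=D(h')$.
\item Every subgradient of $h$ lies in $D(h)$, and every point of $\ri D(h)$ is a subgradient of $h$ at some point.
\item If $h_j\to h$, then $p\in\dom h^*$ if and only if there are $p_j\to p$ with $h_j^*(p_j)$ bounded above.
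\end{enumerate}
By (F3), the set $\{h\in\ol V\colon\rk h\le k\}$ is closed for each $k$.

The set of internal points, and hence $\ol V$, is invariant under the translations $h\mapsto h(\cdot-y)-h(-y)$ and the dilations $h\mapsto h(t\,\cdot)/t$, $t>0$. Let $\cK$ be the family of compact convex sets $E$ with $\sigma_E\in\ol V$. As
\[
\sigma_{D(h)}=\lim_{t\to\infty}\frac{h(t\,\cdot)}{t}\qquad\text{and}\qquad\sigma_{\partial h(y)}=\lim_{t\downarrow0}\frac{h(y+t\,\cdot)-h(y)}{t},
\]
the family $\cK$ contains $D(h)$ and all subdifferentials $\partial h(y)$, for every $h\in\ol V$. Taking $h=\sigma_E$, we see that it contains the exposed faces of each of its members.

\subsection{Summary of results}
Let $\gamma$ be the standard Gaussian probability measure on $V$. For a Lipschitz convex function $h$ define
\[
\St(h)=\int_V\nabla h(x)\,\mathrm{d}\gamma(x)=\int_V h(x)\,x\,\mathrm{d}\gamma(x).
\]
The two integrals agree by integration by parts. The first shows that $\St(h)\in D(h)$ for $h\in\ol V$. The second shows, by dominated convergence, that $\St\colon\ol V\to B^*$ is continuous.

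\begin{theorem}\label{thm:normed}
For a finite dimensional normed space $V$ the following are equivalent.
\begin{enumerate}[(i)]
\item There is a duality homeomorphism $\ol V\to B^*$.
\item The map $\St\colon\ol V\to B^*$ is a duality homeomorphism.
\item Every horofunction of $V$ is a Busemann point.
\item $B^*$ is stable.
\end{enumerate}
\end{theorem}

As noted in the introduction, the equivalence of (iii) and (iv) follows from \cite{RS,Wa1}. Our argument proves it again along the way.

\begin{corollary}\label{cor:normed}
A duality homeomorphism exists if the norm is polyhedral, if it is differentiable away from $0$, or if $n\le2$. If $n=3$, one exists if and only if the set of extreme points of $B^*$ is closed.
\end{corollary}
\begin{proof}
Polytopes and strictly convex bodies are stable. Moreover, $B^*_{n-1}=\partial B^*$ is always closed. So is $B^*_{n-2}$, as the relative interior of a face of dimension $n-1$ is open in $\partial B^*$.
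\end{proof}

\subsection{The map $\St$: injectivity and surjectivity}
\begin{lemma}\label{lem:steiner}
For every nonempty compact convex set $F$, the map $\St$ is a bijection from $\{h_{F,y}\colon y\in V\}$ onto $\ri F$. Consequently, $\St$ maps $\cS(V)$ bijectively onto $B^*$.
\end{lemma}
\begin{proof}
Fix $p_0\in F$ and let $\pi$ be the orthogonal projection onto $L_F$. Then
\[
h_{F,y}(x)=\langle p_0,x\rangle+h_{F-p_0,\pi y}(\pi x),
\]
and $\pi$ maps $\gamma$ to the standard Gaussian measure of $L_F$. So we may assume that $F$ has nonempty interior in $V$.

The function $\Phi(z)=\int\sigma_F(x+z)\,\mathrm{d}\gamma(x)$ is smooth, $\Phi\sim\sigma_F$, and $\St(h_{F,y})=\nabla\Phi(-y)$. For $v\ne0$ the continuous function
\[
x\mapsto\sigma_F(x+z+v)+\sigma_F(x+z-v)-2\sigma_F(x+z)
\]
is nonnegative, and it is positive at $x=-z$. Hence $\Phi$ is strictly convex, and $\nabla\Phi$ is injective. Strict convexity also gives
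\[
\langle\nabla\Phi(z),v\rangle<\lim_{t\to\infty}\Phi(z+tv)/t=\sigma_F(v)\qquad\text{for all }v\ne0,
\]
so $\nabla\Phi(z)$ is an interior point of $F$. Conversely, let $p$ be an interior point of $F$. Then $\Phi(z)-\langle p,z\rangle\to\infty$ as $|z|\to\infty$, and $\nabla\Phi(z)=p$ at a minimiser. The last assertion follows from (\ref{eq:walsh}).
\end{proof}

\subsection{Horofunctions of low rank and the proof of Theorem \ref{thm:normed}}
To prove that stability is necessary we must rule out all homeomorphisms, not only $\St$. We use induction on the rank. Consider the statement
\[
(P_k)\colon\quad\text{every $h\in\ol V$ with $\rk h\le k$ belongs to $\cS(V)$.}
\]
It is vacuous for $k=-1$, and $(P_n)$ is condition (iii).

\begin{lemma}\label{lem:fill}
Assume $(P_{k-1})$. Let $D\subseteq B^*$ be a compact convex set of dimension $k$. If $E\in\cK$ is contained in $D$ and meets $\ri D$, then $E=D$.
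\end{lemma}
\begin{proof}
Suppose that $E\ne D$. If $\dim E<k$, put $E'=E$. If $\dim E=k$, join a point of $E\cap\ri D$ to a point of $D\setminus E$. The last point of $E$ on this segment lies in $\ri D$ and in the relative boundary of $E$. Let $E'$ be a proper exposed face of $E$ containing it.

In both cases $E'\in\cK$, $\dim E'<k$, and $E'$ meets $\ri D$. By $(P_{k-1})$ and (\ref{eq:walsh}), $E'=D(\sigma_{E'})$ is a face of $B^*$. It therefore contains $D$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:cone}
Assume $(P_{k-1})$. If $h\in\ol V$ and $\rk h\le k$, then $h=h_{D(h),y}$ for some $y\in V$.
\end{lemma}
\begin{proof}
We may assume that $\rk h=k$. By (F2) there is a $y$ such that $\partial h(y)$ meets $\ri D(h)$. Lemma \ref{lem:fill} gives $\partial h(y)=D(h)$, so $h(y+x)-h(y)\ge\sigma_{D(h)}(x)$ for all $x$. By (F1) equality holds. As $h(0)=0$, we get $h=h_{D(h),y}$.
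\end{proof}

\begin{lemma}\label{lem:step}
If $(P_{k-1})$ holds and $B^*_k$ is closed, then $(P_k)$ holds.
\end{lemma}
\begin{proof}
Let $h=\lim_jh_{y_j}$ have rank $k$, and put $D=D(h)$. By Lemma \ref{lem:cone} it suffices to show that $D$ is a face of $B^*$.

Take $p\in\ri D$. By (F3) there are $p_j\to p$ in $B^*$ with $h_{y_j}^*(p_j)$ bounded above. The function $h^*_{y_j}$ is affine on $B^*$, so it attains its minimum over $B^*\cap(p_j+L_D^\perp)$ at an extreme point $q_j$ of this set. As $L_D^\perp$ has codimension $k$, the face of $B^*$ that has $q_j$ in its relative interior has dimension at most $k$. Thus $q_j\in B^*_k$.

Since $h_{y_j}^*(q_j)\le h_{y_j}^*(p_j)$, it follows from (F3) that each accumulation point of $(q_j)$ lies in $D\cap(p+L_D^\perp)=\{p\}$. Hence $p\in B^*_k$. The face $F$ with $p\in\ri F$ contains $D$, so it has dimension exactly $k$. Lemma \ref{lem:fill}, applied to $D\subseteq F$, gives $D=F$.
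\end{proof}

\begin{lemma}\label{lem:closed}
If $(P_{k-1})$ holds and there is a duality homeomorphism $\phi$, then $B^*_k$ is closed.
\end{lemma}
\begin{proof}
We may assume that $k<n$. Let $h$ be a horofunction with part $\mathcal{P}$. Write $D=D(h)$ and $\phi(\mathcal{P})=\ri F$.

The translates $h(\cdot-y)-h(-y)$, with $y\in L_D$, lie in $\mathcal{P}$ and depend continuously on $y$. They are distinct. Indeed, if $h(\cdot+v)-h$ is constant, then $\sigma_D(v)=-\sigma_D(-v)$ by (F1), so $v\perp L_D$. By invariance of domain, $\dim F\ge\rk h$.

If $\rk h\le k$, then every element of $\mathcal{P}$ has the form $h_{D,y}$, by (F1) and Lemma \ref{lem:cone}. By Lemma \ref{lem:steiner}, $\St\circ\,\phi^{-1}$ is then a continuous injection from $\ri F$ into $\ri D$. So $\dim F=\rk h$ in this case.

It follows that $\phi(h)\in B^*_k$ if and only if $\rk h\le k$. Internal points have rank $n$ and are mapped into the interior of $B^*$. Hence $B^*_k$ is the image of the compact set $\{h\in\ol V\colon\rk h\le k\}$.
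\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normed}]
Assume (iii), so that $\ol V=\cS(V)$. By Lemma \ref{lem:steiner}, $\St$ is a continuous bijection between compact Hausdorff spaces, and hence a homeomorphism. We have $h_{F,y}\sim h_{F',y'}$ if and only if $F=F'$. So the parts are the sets $\{h_{F,y}\colon y\in V\}$ with $F$ a proper face, and Lemma \ref{lem:steiner} gives (ii).

Clearly (ii) implies (i). If (i) holds, then Lemmas \ref{lem:closed} and \ref{lem:step} show by induction on $k$ that $B^*_k$ is closed and $(P_k)$ holds. This gives (iv). Finally, (iv) implies (iii) by Lemma \ref{lem:step} and induction.
\end{proof}

\section{Compactifications that are not balls}
Theorem \ref{thm:normed} leaves open the possibility that $\ol V$ is always a ball, only with a different partition of the boundary. We now show that this is not so. All norms in this section are symmetric, and $H^*$ denotes \v{C}ech cohomology with integer coefficients.

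\begin{theorem}\label{thm:counter}
For each $n\ge3$ there are $n$-dimensional normed spaces $V_1$ and $V_2$ with the following properties.
\begin{enumerate}[(i)]
\item $H^2(\ol{V}_1)\ne0$. In particular, $\ol{V}_1$ is not contractible. For $n=3$ the norm can be chosen strictly convex and semialgebraic.
\item The horofunction boundary of $V_2$ contains a copy of the Hilbert cube $[0,1]^{\mathbb{N}}$.
\end{enumerate}
\end{theorem}

As in Walsh's example of a non-Busemann point \cite{Wa1}, the dual balls will have extreme points that accumulate on an edge. The horofunctions then record how the ball curves away from that edge. It is convenient to write horofunctions as
\begin{equation}\label{eq:limit}
h(x)=\lim_{j\to\infty}\big(\|x+z_j\|-\|z_j\|\big),\qquad |z_j|\to\infty.
\end{equation}

\begin{lemma}\label{lem:direction}
If $h$ is given by (\ref{eq:limit}) and $z_j/|z_j|\to v$, then $D(h)\subseteq\{p\in B^*\colon\langle p,v\rangle=\|v\|\}$.
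\end{lemma}
\begin{proof}
For $p\in\dom h^*$, (F3) gives $p_j\to p$ in $B^*$ such that $\|z_j\|-\langle p_j,z_j\rangle$ is bounded. Divide by $|z_j|$ and let $j\to\infty$.
\end{proof}

\subsection{A compactification that is not contractible}
For $|t|<3$ put $g_\pm(t)=\sqrt{3\pm t}$ and $\psi(t)=(\max\{|t|-1,0\})^2$. Let $Q(\theta,t)=\theta^2/g_\pm(t)$ for $\pm\theta\ge0$, and define
\[
C=\{(p,\theta,t)\in\R^3\colon|t|\le2,\ p^2+Q(\theta,t)+\psi(t)\le1\}.
\]
The functions $g_\pm$ are positive and strictly concave. So $Q$, which equals $(\theta^+)^2/g_+(t)+(\theta^-)^2/g_-(t)$, is convex. It is also $C^1$, and $Q(-\theta,-t)=Q(\theta,t)$. Hence $C$ is a symmetric semialgebraic convex body with $C^1$ boundary. Let $V_1$ be $\R^3$ with the strictly convex norm $\sigma_C$. Maximising over the slices of constant $t$ gives
\begin{equation}\label{eq:norm1}
\|x\|=\max_{|t|\le2}\Big(tx_3+\sqrt{1-\psi(t)}\sqrt{x_1^2+g_\pm(t)x_2^2}\Big)\qquad\text{for }\pm x_2\ge0,
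\end{equation}
and the expression being maximised is concave in $t$.

Let $E=\{(1,0,t)\colon|t|\le1\}$. This is the face of $C$ exposed by $e_1$, and $e_1$ is the only outer unit normal of $C$ at points of $E$. Put
\[
A=\{h\in\ol V_1\colon D(h)\subseteq E\}\qquad\text{and}\qquad A'=\{h\in\ol V_1\colon D(h)\subseteq-E\}.
\]

\begin{lemma}\label{lem:outside}
We have $A=\St^{-1}(E)$ and $A'=\St^{-1}(-E)$. Moreover, $\St$ maps $\ol V_1\setminus(A\cup A')$ homeomorphically onto $C\setminus(E\cup-E)$.
\end{lemma}
\begin{proof}
We first show that every nondegenerate segment in $\partial C$ lies in $E$ or in $-E$. On such a segment the convex functions $p^2$, $Q$ and $\psi$ have sum $1$, so each is affine. Thus $p$ is constant. As $Q(\cdot,t)$ is strictly convex, $t$ is not constant, and so $|t|\le1$ because $\psi$ is affine. If $\theta$ did not vanish identically, then $Q$ would be strictly convex on a subsegment, by the strict concavity of $g_\pm$. Hence $\theta=0$ and $p=\pm1$.

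If $h$ is a horofunction, then $D(h)$ is a convex subset of $\partial C$ by Lemma \ref{lem:direction}, and it contains $\St(h)$. So either $h\in A\cup A'$, or $D(h)$ is a single point outside $E\cup-E$ and $h=\langle\St(h),\cdot\rangle$. Together with Lemma \ref{lem:steiner}, this gives the two equalities and shows that $\St$ is a bijection between the complements. It is a homeomorphism between them because $\St$ is a closed map.
\end{proof}

Each $h\in A$ has the form $h(x)=x_1+\omega(x_3)$, where $\omega$ is convex and $1$-Lipschitz and $\omega(0)=0$. We identify $h$ with $\omega$. For a continuous concave function $G$ on $[-1,1]$ put
\[
\omega_G(u)=\max_{|t|\le1}\big(tu+G(t)\big)-\max_{|t|\le1}G(t).
\]
For $\lambda\ge0$ and $\tau\in\R$, let $\omega^\pm_{\lambda,\tau}$ be the function $\omega_G$ with $G(t)=\tau t+\lambda g_\pm(t)$.

\begin{lemma}\label{lem:onevar}
Fix a sign, and let $G_j(t)=c_j+\tau_jt+\lambda_j(g_\pm(t)+\epsilon_j(t))$, where $\lambda_j\ge0$ and $\epsilon_j\to0$ in $C^2[-1,1]$. If $(\lambda_j,\tau_j)\to(\lambda,\tau)$, then $\omega_{G_j}\to\omega^\pm_{\lambda,\tau}$. If $\lambda_j+|\tau_j|\to\infty$, then every accumulation point of $(\omega_{G_j})$ is linear.
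\end{lemma}
\begin{proof}
The first assertion is clear. For the second we pass to a subsequence. If $\lambda_j\to\infty$, then $G_j''\to-\infty$ uniformly, so the Lipschitz constant of $\omega_{G_j}'$ tends to $0$. If $(\lambda_j)$ is bounded and $\tau_j\to\infty$, then $G_j'\to\infty$ uniformly, so $\omega_{G_j}(u)\to u$. The case $\tau_j\to-\infty$ is similar.
\end{proof}

\begin{lemma}\label{lem:A}
The set $A$ consists of the functions $\omega^\pm_{\lambda,\tau}$, with $\lambda\ge0$ and $\tau\in\R$, and the linear functions $u\mapsto cu$, with $|c|\le1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:direction}, the elements of $A$ are exactly the limits (\ref{eq:limit}) with $z_j/|z_j|\to e_1$. Consider such a limit $x_1+\omega(x_3)$ and write $z_j=(R_j,\eta_j,\tau_j)$. We may assume that $\pm\eta_j\ge0$ for a fixed sign. By (\ref{eq:norm1}),
\[
\|ue_3+z_j\|=\max_{|t|\le2}\big(tu+G_j(t)\big),\qquad G_j(t)=\tau_jt+\sqrt{1-\psi(t)}\sqrt{R_j^2+g_\pm(t)\eta_j^2}.
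\]

We claim that $\omega_{G_j}\to\omega$; that is, only $|t|\le1$ matters in the limit. A maximiser $t_j(u)\in[-2,2]$ is a subgradient at $u$ of the convex function $u\mapsto\|ue_3+z_j\|$. Hence $t_j(u)\to\omega'(u)\in[-1,1]$ wherever $\omega$ is differentiable. As $G_j$ is concave, the point of $[-1,1]$ nearest to $t_j(u)$ is a maximiser over $[-1,1]$, and so it is a subgradient of $\omega_{G_j}$ at $u$. This point also tends to $\omega'(u)$. The claim follows by integration.

Since $\eta_j/R_j\to0$, on $[-1,1]$ we have
\[
G_j(t)=R_j+\tau_jt+\lambda_j(g_\pm(t)+\epsilon_j(t)),\qquad\lambda_j=\frac{\eta_j^2}{2R_j},
\]
with $\epsilon_j\to0$ in $C^2$. By Lemma \ref{lem:onevar}, $\omega$ is one of the functions listed.

Conversely, $z_j=(j^2,\pm j\sqrt{2\lambda},\tau)$ yields $\omega^\pm_{\lambda,\tau}$. For $|c|\le1$ and $\tau=-\lambda g_+'(c)$, the function $\omega^+_{\lambda,\tau}$ has subgradient $c$ at $0$. By Lemma \ref{lem:onevar} it tends to $u\mapsto cu$ as $\lambda\to\infty$. As $A$ is closed, it contains this limit.
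\end{proof}

\begin{proposition}\label{prop:bubble}
$H^2(\ol V_1)\ne0$.
\end{proposition}
\begin{proof}
Let $\Gamma\subseteq A$ consist of the linear functions and the functions $\omega^\pm_{0,\tau}(u)=|u+\tau|-|\tau|$. The latter tend to $u$ as $\tau\to\infty$ and to $-u$ as $\tau\to-\infty$. So $\Gamma$ is a circle.

For $\lambda>0$, the Legendre--Fenchel transform of $\omega^\pm_{\lambda,\tau}$ has domain $[-1,1]$, where it equals $-\tau t-\lambda g_\pm(t)$ up to a constant. The functions $g_+''$ and $g_-''$ are not proportional. Hence $(\pm,\lambda,\tau)\mapsto\omega^\pm_{\lambda,\tau}$ is a continuous bijection from two copies of $(0,\infty)\times\R$ onto $A\setminus\Gamma$. It is proper by Lemma \ref{lem:onevar}, and so it is a homeomorphism. In the exact sequence
\[
H^1(\Gamma)\to H^2_c(A\setminus\Gamma)\to H^2(A),
\]
where $H_c^*$ is cohomology with compact supports, the first group is $\Z$ and the second is $\Z^2$. Thus $H^2(A)\ne0$.

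By Lemma \ref{lem:outside},
\[
H^3_c\big(\ol V_1\setminus(A\cup A')\big)\cong H^3_c\big(C\setminus(E\cup-E)\big)\cong H^3(C,E\cup-E)=0,
\]
as $C$ is a ball and $E\cup-E$ is a pair of disjoint segments. So the restriction map from $H^2(\ol V_1)$ to $H^2(A\cup A')=H^2(A)\oplus H^2(A')$ is onto.
\end{proof}

\subsection{An infinite dimensional boundary and the proof of Theorem \ref{thm:counter}}
Let $\mathcal{F}$ be the set of continuous convex functions $f\colon[-1,1]\to[1,2]$. Choose a sequence $(f_i)_{i\ge1}$ in $\mathcal{F}$ such that each element of $\mathcal{F}$ is the uniform limit of a subsequence. Put $\theta_i=4^{-i}$ and $p_{i,t}=(1-\theta_i^2f_i(t),\theta_i,t)$. These vectors are bounded and span $\R^3$. Let $V_2$ be $\R^3$ with the norm
\[
\|x\|=\sup\{|\langle p_{i,t},x\rangle|\colon i\ge1,\ |t|\le1\}.
\]

\begin{proposition}\label{prop:cube}
For each $f\in\mathcal{F}$, the function $x\mapsto x_1+\omega_{-f}(x_3)$ is a horofunction of $V_2$.
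\end{proposition}
\begin{proof}
Let $z_j=(\theta_j^{-2},3\theta_j^{-1},0)$. Fix $x$, and put $c=2|x_1|+|x_2|$ and $r=\theta_i/\theta_j$. Then
\[
\langle p_{i,t},x+z_j\rangle=\theta_j^{-2}+x_1+tx_3+\big[3r-r^2f_i(t)+\epsilon\big],\qquad\text{where }|\epsilon|\le c\theta_jr.
\]
Take $j$ so large that $c\theta_j\le1/4$. If $i=j$, the term in brackets is at least $3/4$. If $i\ne j$, then $r\le1/4$ or $r\ge4$, and this term is at most $\frac{13}{4}r-r^2\le3/4$. Moreover, $\langle p_{i,t},z_j\rangle\ge0$, so the numbers $-\langle p_{i,t},x+z_j\rangle$ are at most $\|x\|$. Hence, as $j\to\infty$,
\[
\|x+z_j\|=\theta_j^{-2}+3+x_1+\max_{|t|\le1}\big(tx_3-f_j(t)\big)+o(1).
\]
Subtract the value at $x=0$, and pass to a subsequence along which $f_j\to f$. The limit is the stated function. It has rank one, so it is not an internal point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
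Let $n=3$. Then (i) is Proposition \ref{prop:bubble}. For $a\in[0,1]^{\mathbb{N}}$ let $f_a(t)=1+\sum_{m\ge1}2^{-m}a_mt^{2m}$. This function lies in $\mathcal{F}$ and has minimum $1$, so it can be recovered from $\omega_{-f_a}$ by the Legendre--Fenchel transform. Thus $a\mapsto\omega_{-f_a}$ is a continuous injection, and (ii) follows from Proposition \ref{prop:cube}.

For $n>3$, take the $\ell_1$-sum of these spaces with $n-3$ copies of $\R$. Internal points of an $\ell_1$-sum are sums of internal points of the summands. So the compactification is multiplied by $[-\infty,\infty]^{n-3}$, and (i) and (ii) persist.
\end{proof}

\section{Symmetric spaces}
Let $X$ be a simply connected symmetric space of nonpositive curvature. Write $X=G/K$ with $G=G_s\times\R^m$. Here $G_s$ is the identity component of the isometry group of the factor of noncompact type, and $\R^m$ is the group of translations of the Euclidean factor. The basepoint is $o=K$. We give $X$ a $G$-invariant Finsler metric, which amounts to a $K$-invariant norm on $\fp=T_oX$.

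Let $\fa\subseteq\fp$ be a maximal abelian subspace. Let $B^*$ and $B^*_\fa$ be the dual unit balls of the normed spaces $\fp$ and $\fa$. We use the Riemannian inner product on $\fp$.

\begin{theorem}\label{thm:symmetric}
For every $G$-invariant Finsler metric on $X$, the exponential map $\fp\to X$ extends to a $K$-equivariant homeomorphism $\ol{\exp}\colon\ol\fp\to\ol X$. It maps parts onto parts, and the set of Busemann points onto the set of Busemann points. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a duality homeomorphism $\ol X\to B^*$.
\item Every horofunction of $X$ is a Busemann point.
\item $B^*$ is stable.
\item $B^*_\fa$ is stable.
\end{enumerate}
If they hold, then $\St\circ\,\ol{\exp}^{\,-1}$ is a $K$-equivariant duality homeomorphism.
\end{theorem}

By Corollary \ref{cor:normed} and Theorem \ref{thm:normed}, condition (iv) holds whenever $\dim\fa\le2$, and whenever the norm on $\fa$ is polyhedral or smooth. The polyhedral case includes the symmetric cones and Hermitian symmetric spaces of \cite{CCL,Le,LP}. On the tangent space side, it includes the spectral norms of Euclidean Jordan algebras.

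To prove the theorem we show that $\ol X$ and $\ol\fp$ are the same quotient of one compact space.

\subsection{Preliminaries and Finsler structure}
Let $\Delta$ be a set of simple restricted roots, with coroots $\alpha^\vee$ and reflections $s_\alpha$. Let $W$ be the Weyl group, $\fa^+$ the closed positive chamber, and $\fz=\R^m\subseteq\fa$. The stabiliser in $K$ of $H\in\fa^+$ depends only on $I=\{\alpha\in\Delta\colon\alpha(H)=0\}$, and we denote it by $K_I$. It increases with $I$ and contains a representative of $s_\alpha$ for each $\alpha\in I$.

We treat $X$ and $\fp$ together and let $M$ denote either of them, with basepoint $o$. For $v\in\fa$, let $a_v$ be the isometry $\exp v$ of $X$, or the translation by $v$ of $\fp$. Each $x\in M$ lies in $Ka_{\kappa(x)}o$ for a unique $\kappa(x)\in\fa^+$. It also lies in $Ka_{-H}o$ for a unique $H\in\fa^+$. We need three standard facts.

\begin{enumerate}[(S1)]
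\item The map $v\mapsto a_vo$ embeds the normed space $\fa$ isometrically in $M$, so $d(x,o)=\|\kappa(x)\|$. For $k,k'\in K$ and $H,H'\in\fa^+$,
\[
d(ka_{-H}o,k'a_{-H'}o)\ge\|H'-H\|.
\]
These are consequences of Kostant's convexity theorem, by which the orthogonal projection $\fp\to\fa$ does not increase the norm. See \cite{KLM,Pl}.

\item For each $\alpha\in\Delta$ there is an irreducible real representation $\rho_\alpha$ of $G$, trivial on $\R^m$, whose highest restricted weight $\chi_\alpha$ satisfies $\chi_\alpha(\alpha^\vee)>0$ and $\chi_\alpha(\beta^\vee)=0$ for $\beta\in\Delta\setminus\{\alpha\}$. Every other weight has the form $\chi_\alpha-\sum_{\beta\in\Delta}n_\beta\beta$ with integers $n_\beta\ge0$, and its \emph{support} $\{\beta\colon n_\beta>0\}$ is a connected subset of the Dynkin diagram containing $\alpha$. For a suitable inner product, $K$ acts by orthogonal operators and $\fp$ by symmetric ones. Then $\chi_\alpha(\kappa(go))=\log\|\rho_\alpha(g)\|_{\mathrm{op}}$ for $g\in G$, and $\chi_\alpha(\kappa(x))$ is the largest eigenvalue of $\mathrm{d}\rho_\alpha(x)$ for $x\in\fp$. See \cite{BQ,BT,Sa}.

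\item Let $P$ be the minimal parabolic subgroup of $G$ generated by the centraliser of $\fa$ and the negative root groups. Every subgroup $S\supseteq P$ is a standard parabolic subgroup, so $S\cap K=K_I$ for some $I\subseteq\Delta$. If also $gSg^{-1}\supseteq P$, then $g\in S$. See \cite{BT}.
\end{enumerate}

A vector $v\in\fa$ is determined by its $\fz$-component and the numbers $\chi_\alpha(v)$. Changing only the coordinate $\chi_\alpha$ moves $v$ in the direction $\alpha^\vee$.

For $\zeta\in[0,\infty]^\Delta$, let $T^\alpha_\zeta$ be the operator that acts on the weight space of $\chi_\alpha-\sum n_\beta\beta$ by the scalar $\exp(-\sum n_\beta\zeta_\beta)$, with $0\cdot\infty=0$. It is the identity on the highest weight space, and it depends continuously on $\zeta$. Define $v_\zeta\colon M\to\fa$ as follows. The $\fz$-component of $v_\zeta(x)$ is the Euclidean component of $x$, and
\begin{align*}
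\chi_\alpha(v_\zeta(go))&=\log\|T_\zeta^\alpha\rho_\alpha(g)\|_{\mathrm{op}}&&\text{if }M=X,\\
\chi_\alpha(v_\zeta(x))&=\max\{\langle(\mathrm{d}\rho_\alpha(x)+\log T^\alpha_\zeta)\xi,\xi\rangle\colon\xi\in\mathrm{ran}\,T^\alpha_\zeta,\ |\xi|=1\}&&\text{if }M=\fp,
\end{align*}
where the logarithm of $T^\alpha_\zeta$ is taken on its range. For $H\in\fa^+$ put $\zeta(H)=(\alpha(H))_{\alpha\in\Delta}$. Then $T^\alpha_{\zeta(H)}=e^{-\chi_\alpha(H)}\rho_\alpha(\exp H)$, so (S2) gives
\begin{equation}\label{eq:vzeta}
v_{\zeta(H)}(x)=\kappa(a_Hx)-H.
\end{equation}

\begin{lemma}\label{lem:v}
For each $x\in M$ the map $\zeta\mapsto v_\zeta(x)$ is continuous. If $\zeta$ vanishes on $I\subseteq\Delta$, then $v_\zeta$ is $K_I$-invariant. If $\zeta$ and $\zeta'$ are finite on the same subset of $\Delta$, then $v_\zeta-v_{\zeta'}$ is bounded.
\end{lemma}
\begin{proof}
Continuity is clear for $M=X$. Let $M=\fp$ and $\zeta_j\to\zeta$. For large $j$ the range of $T^\alpha_{\zeta_j}$ contains that of $T^\alpha_\zeta$, which gives lower semicontinuity. The maxima are therefore bounded below. As $\log T^\alpha_{\zeta_j}\le0$, it follows that the components of maximising vectors in $\ker T^\alpha_\zeta$ tend to $0$. Dropping the nonpositive contribution of these components to the logarithmic term gives upper semicontinuity.

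If $\zeta$ vanishes on $I$, then it is a limit of points $\zeta(H)$ with $H\in\fa^+$ fixed by $K_I$. So the second assertion follows from (\ref{eq:vzeta}). In the third, $T^\alpha_\zeta$ and $T^\alpha_{\zeta'}$ have the same range and are positive definite on it, which gives the bound in both cases.
\end{proof}

\subsection{Horofunctions}
For $H\in\fa$ let $f_H(v)=\|H+v\|-\|H\|$, which is the internal point of $\ol\fa$ at $-H$. Let $\cA\subseteq\ol\fa$ be the closure of $\{f_H\colon H\in\fa^+\}$. By (S1) and (\ref{eq:vzeta}),
\begin{equation}\label{eq:internal}
h_{a_{-H}o}=f_H\circ v_{\zeta(H)}\qquad\text{for }H\in\fa^+.
\end{equation}
We call $\zeta$ \emph{admissible} for $f\in\cA$ if $(f,\zeta)$ is a limit of pairs $(f_H,\zeta(H))$ with $H\in\fa^+$. By compactness, each $f\in\cA$ has an admissible $\zeta$. Define subsets $N(f)\subseteq I(f)\subseteq J(f)$ of $\Delta$ by
\begin{gather*}
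N(f)=\{\alpha\colon f(\cdot+t\alpha^\vee)=f\text{ for all }t\in\R\},\\
I(f)=\{\alpha\colon f\circ s_\alpha=f\},\qquad J(f)=\{\alpha\colon f\circ s_\alpha\sim f\}.
\end{gather*}

\begin{lemma}\label{lem:roots}
Let $\zeta$ be admissible for $f\in\cA$, and let $\alpha\in\Delta\setminus N(f)$.
\begin{enumerate}[(i)]
\item The number $\zeta_\alpha$ is determined by $f$. It is zero if and only if $\alpha\in I(f)$, and finite if and only if $\alpha\in J(f)$.
\item If $\alpha$ is adjacent in the Dynkin diagram to an element of $N(f)$, then $\zeta_\alpha=\infty$.
\end{enumerate}
Moreover, $J(f)=I(f^\infty)$.
\end{lemma}
\begin{proof}
On each line in the direction $\alpha^\vee$, the function $f_H$ is convex and symmetric about the point where $\alpha=-\alpha(H)$. So on each such line $f$ is symmetric about the point where $\alpha=-\zeta_\alpha$ if $\zeta_\alpha<\infty$, and is nondecreasing if $\zeta_\alpha=\infty$. A convex function on a line is constant if it has two centres of symmetry, or if it has one and is monotone. As $\alpha\notin N(f)$, this shows that $f$ determines $\zeta_\alpha$, and that $\zeta_\alpha=0$ exactly when $\alpha\in I(f)$.

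If $\zeta_\alpha<\infty$, then $f\circ s_\alpha$ is a translate of $f$, so $\alpha\in J(f)$. If $\zeta_\alpha=\infty$, then $f^\infty(\alpha^\vee)>0\ge f^\infty(-\alpha^\vee)$, so $\alpha\notin I(f^\infty)$. Since $J(f)\subseteq I(f^\infty)$, this proves (i) and the equality $J(f)=I(f^\infty)$.

If $\zeta_\alpha<\infty$, then the space of translations that preserve $f$ is invariant under $s_\alpha$. If it contained some $\beta^\vee$ with $\alpha(\beta^\vee)\ne0$, it would contain $\beta^\vee-s_\alpha\beta^\vee=\alpha(\beta^\vee)\alpha^\vee$, contrary to $\alpha\notin N(f)$. This proves (ii).
\end{proof}

For $J\subseteq\Delta$, let $\zeta^J$ be $0$ on $J$ and $\infty$ elsewhere.

\begin{lemma}\label{lem:hf}
For $f\in\cA$, the function $h^f=f\circ v_\zeta$ on $M$ is the same for all admissible $\zeta$. The map $f\mapsto h^f$ from $\cA$ to $\ol M$ is continuous, and $h^f(a_vo)=f(v)$ for $v\in\fa$. Moreover, $h^f$ is $K_{I(f)}$-invariant and $h^f\sim f\circ v_{\zeta^{J(f)}}$.
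\end{lemma}
\begin{proof}
The function $f$ does not depend on the coordinates $\chi_\alpha$ with $\alpha\in N(f)$. So $f\circ v_\zeta$ involves only the operators $T^\alpha_\zeta$ with $\alpha\notin N(f)$. Fix such an $\alpha$. If the support of a weight of $\rho_\alpha$ meets $N(f)$, then by (S2) it contains a root $\beta\notin N(f)$ adjacent to $N(f)$. By Lemma \ref{lem:roots}(ii), $\zeta_\beta=\infty$. So $T^\alpha_\zeta$ vanishes on this weight space, whatever the values of $\zeta$ on $N(f)$.

Hence $f\circ v_\zeta=f\circ v_{\zeta^0}$, where $\zeta^0$ is $0$ on $N(f)$ and agrees with $\zeta$ elsewhere. By Lemma \ref{lem:roots}(i), $\zeta^0$ depends only on $f$, vanishes exactly on $I(f)$, and is finite exactly on $J(f)$. So $h^f$ is well defined, and the last two assertions follow from Lemma \ref{lem:v}.

The admissible pairs form a compact set, on which $(f,\zeta)\mapsto f\circ v_\zeta$ is continuous. The projection of this set onto $\cA$ is a quotient map, so $f\mapsto h^f$ is continuous. By (\ref{eq:internal}) and (S1) we have $h^f\in\ol M$ and $h^f(a_vo)=f(v)$ when $f=f_H$, and hence for all $f\in\cA$.
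\end{proof}

Write $kh=h\circ k^{-1}$. The map
\[
\Psi_M\colon K\times\cA\to\ol M,\qquad\Psi_M(k,f)=kh^f,
\]
is continuous. Its image is compact and contains all internal points, so it is onto. We now determine its fibres, by averaging once more against a Gaussian.

\begin{proposition}\label{prop:fibres}
For $f,f'\in\cA$ and $k\in K$, we have $kh^f=h^{f'}$ if and only if $f=f'$ and $k\in K_{I(f)}$.
\end{proposition}
\begin{proof}
The conditions are sufficient by Lemma \ref{lem:hf}. For the converse, let $r$ be the Riemannian distance on $M$, which is Euclidean if $M=\fp$. Let $\mu_z$ be the probability measure on $M$ with density proportional to $e^{-r(z,\cdot)^2}$. For $h\in\ol M$ put
\[
u_h(z)=\int h\,\mathrm{d}\mu_z\qquad\text{and}\qquad b(h)=\nabla u_h(o)\in\fp.
\]
Volume grows at most exponentially, so we may differentiate under the integral. The map $b\colon\ol M\to\fp$ is $K$-equivariant, and it is continuous by dominated convergence.

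\emph{Step 1: $v\mapsto d(a_vx,o)$ is convex on $\fa$ for each $x\in M$.} This is clear for $M=\fp$. For $x=go\in X$, the $W$-invariance of $B^*_\fa$ gives
\[
d(a_vx,o)=\max\{\langle q,\kappa(a_vx)\rangle\colon q\in B^*_\fa\cap\fa^+\}.
\]
For $q\in\fa^+$, the form $\langle q,\cdot\rangle$ is a nonnegative combination of the $\chi_\alpha$ plus a linear function of the $\fz$-component. Furthermore, $\chi_\alpha(\kappa(a_vx))$ is the supremum over unit vectors $\xi$ of
\[
\tfrac12\log\sum_\nu e^{2\nu(v)}|(\rho_\alpha(g)\xi)_\nu|^2,
\]
where $\nu$ runs over the weights. These functions are convex in $v$, which proves the claim. Passing to the limit, we see that $v\mapsto h^f(a_vx)$ is convex for all $f\in\cA$ and $x\in M$.

\emph{Step 2: $b(h^f)\in\fa^+$.} The function $\Phi(v)=\int d(a_vx,o)\,\mathrm{d}\mu_o(x)$ is $W$-invariant, and it is convex by Step 1. For $H\in\fa^+$ and $h=h^{f_H}$ we have
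\begin{equation}\label{eq:Phi}
u_h(a_vo)=\Phi(H+v)-\|H\|.
\end{equation}
Moreover, $u_h$ is invariant under $a_{-H}Ka_H$. If $H$ is regular, the orbit of $o$ under this group has tangent space $\fa^\perp$, so $b(h)=\nabla\Phi(H)$. This vector lies in $\fa^+$, because $\Phi$ is convex and invariant under each $s_\alpha$. The general case follows by continuity.

\emph{Step 3: $\alpha(b(h^f))>0$ for $\alpha\notin I(f)$.} Let $\zeta$ be admissible for $f$. Then $\zeta_\alpha>0$ by Lemma \ref{lem:roots}. Consider the convex function
\[
\varphi(t)=u_{h^f}(a_{t\alpha^\vee}o)=\int h^f(a_{t\alpha^\vee}x)\,\mathrm{d}\mu_o(x).
\]
For $f=f_H$ it is symmetric about $-\alpha(H)/2$, by (\ref{eq:Phi}). Taking limits, we find that $\varphi$ is nondecreasing on $(-\zeta_\alpha/2,\infty)$.

Suppose that $\alpha(b(h^f))=0$. Then $\varphi'(0)=0$, so $\varphi$ is constant on $(-\zeta_\alpha/2,0]$. The functions $t\mapsto h^f(a_{t\alpha^\vee}x)$ are convex and depend continuously on $x$, and $\mu_o$ has full support. So each of them is affine on this interval. Replacing $x$ by $a_{t'\alpha^\vee}x$ shows that each is affine on $\R$. Any two of them have bounded difference, as $h^f$ is Lipschitz and $a_{t\alpha^\vee}$ is an isometry. So they have a common slope, which must be $\varphi'(0)=0$. Taking $x=a_vo$ gives $\alpha\in N(f)\subseteq I(f)$, a contradiction.

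Now suppose that $kh^f=h^{f'}$. Then $k\,b(h^f)=b(h^{f'})$. Both $b(h^f)$ and $b(h^{f'})$ lie in $\fa^+$, so they are equal, and $k$ fixes $b(h^f)$. By Step 3, $k\in K_{I(f)}$. Hence $h^f=h^{f'}$, and restricting to the flat gives $f=f'$.
\end{proof}

\subsection{Parts and Busemann points}
\begin{proposition}\label{prop:parts}
For $f,f'\in\cA$ and $k\in K$, we have $kh^f\sim h^{f'}$ if and only if $f\sim f'$ and $k\in K_{J(f)}$.
\end{proposition}
\begin{proof}
Put $J=J(f)$. By Lemmas \ref{lem:v} and \ref{lem:hf}, $h^f$ is equivalent to the $K_J$-invariant function $f\circ v_{\zeta^J}$. So $kh^f\sim h^f$ for $k\in K_J$. If $f\sim f'$, then $J(f')=J$, and $h^f\sim f\circ v_{\zeta^J}\sim f'\circ v_{\zeta^J}\sim h^{f'}$. Thus the conditions are sufficient.

Conversely, suppose that $kh^f\sim h^{f'}$. It is enough to prove that $k\in K_J$. Indeed, then $h^f\sim h^{f'}$, and restricting to the flat gives $f\sim f'$.

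Let $M=\fp$. Dilations preserve $\cA$ and commute with $f\mapsto h^f$, as one checks for $f=f_H$ and extends by continuity. So the recession function of $h^f$ is $h^{f^\infty}$. Equivalent functions have the same recession function, whence $kh^{f^\infty}=h^{(f')^\infty}$. By Proposition \ref{prop:fibres} and Lemma \ref{lem:roots}, $k\in K_{I(f^\infty)}=K_J$.

Let $M=X$, and consider the subgroup $S_f=\{g\in G\colon h^f\circ g^{-1}\sim h^f\}$. The operator $T=T^\alpha_{\zeta^J}$ is an orthogonal projection. Its kernel is the sum of the weight spaces whose support is not contained in $J$, and this subspace is invariant under $P$. So for $p\in P$ we have $T\rho_\alpha(p)=T\rho_\alpha(p)T$, and therefore
\[
\|T\rho_\alpha(pg)\|_{\mathrm{op}}\le\|\rho_\alpha(p)\|_{\mathrm{op}}\|T\rho_\alpha(g)\|_{\mathrm{op}}\qquad\text{for all }g\in G.
\]
Applying this to $p$ and $p^{-1}$ shows that $v_{\zeta^J}\circ p-v_{\zeta^J}$ is bounded. Hence $P\subseteq S_f$. Likewise $P\subseteq S_{f'}=kS_fk^{-1}$. By (S3), $k\in S_f\cap K=K_I$ for some $I\subseteq\Delta$. If $\alpha\in I$, then $S_f$ contains a representative of $s_\alpha$, and restricting to the flat gives $f\circ s_\alpha\sim f$. Thus $I\subseteq J$ and $k\in K_J$.
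\end{proof}

\begin{proposition}\label{prop:busemann}
For $f\in\cA$ and $k\in K$, we have $kh^f\in\cS(M)$ if and only if $f\in\cS(\fa)$.
\end{proposition}
\begin{proof}
Suppose that $y_j=k_ja_{-H_j}o$, with $H_j\in\fa^+$, is an almost geodesic converging to $kh^f$. By (S1), $d(o,y_j)=\|H_j\|$ and $d(y_i,y_j)\ge\|H_j-H_i\|$. So $(-H_j)$ is an almost geodesic in $\fa$. Along a subsequence $(k_j,f_{H_j})$ converges to some $(k',f')$, and $f'\in\cS(\fa)$. As $k'h^{f'}=kh^f$, Proposition \ref{prop:fibres} gives $f=f'$.

Conversely, let $f=\lim_jf_{H_j}$, where $(-H_j)$ is an almost geodesic in $\fa$. After passing to a subsequence, there is a $w\in W$ with $w^{-1}H_j\in\fa^+$ for all $j$. Then $f\circ w=\lim_jf_{w^{-1}H_j}$ lies in $\cA\cap\cS(\fa)$.

The map $\St$ of the normed space $\fa$ is $W$-equivariant. It sends $\cA$ into $\fa^+$, because $\St(f_H)$ is the gradient at $H$ of a $W$-invariant convex function. So $\St(f)$ and $\St(f\circ w)=w^{-1}\St(f)$ both lie in $\fa^+$, and are therefore equal. By Lemma \ref{lem:steiner}, $f\circ w=f$. We may thus assume that $H_j\in\fa^+$. Then $(ka_{-H_j}o)$ is an almost geodesic in $M$ that converges to $kh^f$.
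\end{proof}

\subsection{Proof of Theorem \ref{thm:symmetric}}
\begin{proof}
The maps $\Psi_\fp$ and $\Psi_X$ are continuous surjections between compact Hausdorff spaces. By Proposition \ref{prop:fibres} they have the same fibres. So there is a unique homeomorphism $\ol{\exp}\colon\ol\fp\to\ol X$ with $\ol{\exp}\circ\Psi_\fp=\Psi_X$, and it is $K$-equivariant. For $H\in\fa^+$, the element $\Psi_M(k,f_H)$ is the internal point $ka_{-H}o$. Hence $\ol{\exp}$ extends the exponential map, and maps horofunctions onto horofunctions. The criteria in Propositions \ref{prop:parts} and \ref{prop:busemann} do not depend on $M$. So $\ol{\exp}$ and its inverse preserve parts and Busemann points.

It follows that (i) and (ii) are equivalent to the corresponding statements for the normed space $\fp$. By Theorem \ref{thm:normed}, each is equivalent to (iii), and they imply that $\St\circ\,\ol{\exp}^{\,-1}$ is a duality homeomorphism. This map is $K$-equivariant, as the Gaussian measure on $\fp$ is $K$-invariant.

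By Proposition \ref{prop:busemann}, (ii) holds if and only if $\cA\subseteq\cS(\fa)$. Since $\ol\fa=W\cA$, this means that every horofunction of $\fa$ is a Busemann point. By Theorem \ref{thm:normed}, that is equivalent to (iv).
\end{proof}

\section{Final remarks}
For normed spaces and symmetric spaces, a duality homeomorphism exists precisely when all horofunctions are Busemann points. This criterion does not extend to arbitrary Finsler manifolds. Consider the Hilbert geometry of a bounded convex planar domain $\Omega$ whose boundary is $C^1$ and contains a segment. All its horofunctions are Busemann points \cite{Wa2}. For any basepoint $b$, the polar $\Omega_b^\circ$ of $\Omega-b$ is strictly convex, and hence so is the dual ball $\Omega_b^\circ-\Omega_b^\circ$. However, the rays from $b$ to two interior points of the segment stay at bounded distance from each other, and their limits are distinct horofunctions \cite{Wa2}. So some part has more than one point, while every boundary face of the dual ball is a single point. We do not settle Problem \ref{problem} for general Hilbert geometries, or for the Kobayashi distance on convex domains that are not symmetric.

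If the parts are ignored, then stability is sufficient for $\ol V$ to be a ball, and Theorem \ref{thm:counter} shows that some hypothesis is needed. Our results do not say which unstable dual balls give a ball. In the proof of Proposition \ref{prop:bubble} the obstruction comes from the fibres of $\St$, which suggests the following question.

\begin{problem}
Can one decide from the fibres of $\St\colon\ol V\to B^*$ whether $\ol V$ is homeomorphic to a closed ball? Which compact metric spaces occur as such fibres?
\end{problem}

\end{document}
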